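\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dB}{\mathrm{d}^{\mathcal{B}}}
\newcommand{\ep}{\epsilon}

\title[Transverse and mixed ray transforms]{Invertibility of local geodesic transverse and mixed ray transforms: a short proof for all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlmann and Zhai proved that the transverse ray transform of $2$ tensors in dimension $n\geq3$ and the mixed ray transform of $2+2$ tensors in dimension $3$ are injective up to their natural kernels, both near a strictly convex boundary point and globally in the presence of a strictly convex function. We give a short self-contained proof, valid for tensors of every order and every $n\geq 3$. One operator, obtained by integrating over half geodesics, supplies both the elliptic estimate and the gauge.
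\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq3$ with smooth boundary. We regard a symmetric $(k,\ell)$-tensor at $z\in M$ as the polynomial
\[
f(z,\theta,\eta)=f^{i_1\cdots i_k}_{j_1\cdots j_\ell}(z)\,\eta_{i_1}\cdots\eta_{i_k}\theta^{j_1}\cdots\theta^{j_\ell},\qquad \theta\in T_zM,\ \eta\in T_z^*M.
\]
The mixed ray transform of a smooth field $f$ of such tensors is
\[
L_{k,\ell}f(\gamma,\eta)=\int f(\gamma(t),\dot\gamma(t),\eta(t))\,\dd t.
\]
Here $\gamma$ is a geodesic with both ends on $\partial M$, and $\eta(t)$ is a parallel covector field with $\eta\cdot\dot\gamma=0$. By homogeneity, the lengths of $\dot\gamma$ and $\eta$ do not matter. The transverse ray transform is $T_k=L_{k,0}$, and the longitudinal one is $I_\ell=L_{0,\ell}$.

The trace of an upper against a lower index is adjoint to multiplication by $\eta\cdot\theta$. Hence $f$ is uniquely the sum of a trace-free tensor $\mathcal Bf$ and a multiple of $\eta\cdot\theta$, and the transform sees only $\mathcal Bf$. For a trace-free $(k,\ell-1)$-tensor field $v$, put $\dB v=\mathcal B\dd'v$, where $\dd'v(z,\theta,\eta)=(\nabla_\theta v)(z,\theta,\eta)$. Then
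\begin{equation}\label{transport}
\frac{\dd}{\dd t}v(\gamma,\dot\gamma,\eta)=\dB v(\gamma,\dot\gamma,\eta),
\end{equation}
so $L_{k,\ell}\dB v=0$ if $v$ vanishes on $\partial M$. The question is whether there is any other trace-free tensor in the kernel.

For simple manifolds this question is studied in \cite{Shara,dHSZ,dHSUZ}. The local problem was solved for $I_0$ by Uhlmann and Vasy \cite{UV}, with Melrose's scattering calculus. Their method was carried over to $I_1$ and $I_2$ in \cite{SUV}, and to $I_4$ in \cite{dHUZ}. Uhlmann and Zhai treated $T_1$ and $L_{1,1}$ in \cite{UZ1}, and then $T_2$ and, for $n=3$, $L_{2,2}$ in \cite{UZ2}. When there is a gauge, these proofs check ellipticity on solenoidal tensors component by component. They then solve a Dirichlet problem for a Witten Laplacian to make the tensor solenoidal. Both steps are long for $L_{2,2}$, and our aim is to avoid them.

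\medskip
Extend $(M,g)$ to a closed manifold $\widetilde M$, and let $\rho\in C^\infty(\widetilde M)$ be a boundary defining function with $M=\{\rho\geq0\}$. Suppose that $p\in\partial M$ is a point of strict convexity. Replacing $\rho$ by $1-e^{-C\rho}$ with $C$ large, we may assume that its Hessian at $p$ is negative definite. Take $\sigma\in C^\infty(\widetilde M)$ positive away from $p$ and equal to $\operatorname{dist}(\cdot,p)^4$ near $p$, and set
\[
\tilde x=-\rho-\sigma,\qquad O_p=\{\tilde x>-c\}\cap M .
\]
The sets $\overline{O_p}$ shrink to $p$ as $c\to0$. A geodesic is \emph{$O_p$-local} if it lies in $O_p$ and has both ends on $\partial M$. In the theorems below $n\geq3$, $k\geq0$ and $\ell\geq1$ are arbitrary. All tensor fields in them are symmetric and smooth up to $\partial M$, and the bound on $c$ does not depend on $f$.

\begin{theorem}\label{localT}
Let $p\in\partial M$ be a point of strict convexity and let $c>0$ be small enough. For a $(k,0)$-tensor field $f$, the values of $T_kf$ on $O_p$-local geodesics determine $f$ in $O_p$.
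\end{theorem}

\begin{theorem}\label{globalT}
Let $M$ have strictly convex boundary and carry a smooth strictly convex function. Then $T_k$ is injective.
\end{theorem}

\begin{theorem}\label{localL}
Let $p\in\partial M$ be a point of strict convexity and let $c>0$ be small enough. To each trace-free $(k,\ell)$-tensor field $f$ one can assign, linearly, a trace-free $(k,\ell-1)$-tensor field $v$ on $O_p$, vanishing on $O_p\cap\partial M$, so that the values of $L_{k,\ell}f$ on $O_p$-local geodesics determine $f-\dB v$ in $O_p$. In particular, $f=\dB v$ in $O_p$ if these values are zero.
\end{theorem}

\begin{theorem}\label{globalL}
Let $M$ have strictly convex boundary and carry a smooth strictly convex function. Every trace-free $(k,\ell)$-tensor field in the kernel of $L_{k,\ell}$ equals $\dB v$ for a trace-free $(k,\ell-1)$-tensor field $v$ vanishing on $\partial M$.
\end{theorem}

Theorems 1--4 of \cite{UZ2} are the case $k=2$ of the first two statements and the case $k=\ell=2$, $n=3$ of the last two.

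The proof uses an operator $A$ which integrates $f$ over half geodesics issuing from a point, and projects the resulting function of $(\theta,\eta)$ onto a finite dimensional space of polynomials. This operator satisfies $A\dB v=v$ by \eqref{transport}. If $L_{k,\ell}f=0$, then $Af$ is a $(k,\ell-1)$-tensor, by parity. Finally, $A$ is bounded below in suitable norms. Apart from a cutoff, the argument is then just
\[
A(f-\dB Af)=0,\qquad\text{hence}\qquad f=\dB Af .
\]
The lower bound follows from division of polynomials and Plancherel's theorem. We need no pseudodifferential calculus, boundary value problem or Korn inequality, and no earlier injectivity result.

Several ingredients are borrowed. Nearly tangent geodesics, an exponential weight and a small domain are the basic ideas of \cite{UV}. The parabolic scaling with a linear weight is taken from Vasy's semiclassical treatment of $I_0$ \cite{Vasy}. It is classical to prove injectivity by showing that the integral over half geodesics is a polynomial \cite{Shara,PSU}. The elimination of the normal component in Lemma \ref{finite} is an algebraic form of the normal gauge, for which see \cite{SUV2}. The global argument is a version of the layer stripping in \cite{UV,PSUZ}, and \cite{PSUZ} also bases it on the transport equation. What we have not seen before is the replacement of the normal operator by an elliptic left inverse of $\dB$.

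In Section \ref{half} we construct $A$ and prove the lower bound. The four theorems are deduced in Section \ref{proofs}.

\section{Half-ray transform of $k+\ell$ tensors}\label{half}

From now on $k,\ell\geq0$, and tensors may be complex. Let
\[
Q_d=\{(\theta,\eta)\in\R^d\times\R^d:\ \theta\neq0,\ \eta\cdot\theta=0\}.
\]

\begin{lemma}\label{division}
Let $d\geq2$. A polynomial $F(\theta,\eta)$ that vanishes on a nonempty open subset of $Q_d$ is divisible by $\eta\cdot\theta$.
\end{lemma}

\begin{proof}
Division in the variable $\eta_1$ gives $(\theta^1)^NF=(\eta\cdot\theta)G+H$ for some $N$, with $H$ independent of $\eta_1$. The open set contains points with $\theta^1\neq0$, where $\theta,\eta_2,\dots,\eta_d$ are coordinates on $Q_d$. Hence $H=0$. Since $d\geq2$, the prime $\theta^1$ does not divide $\eta\cdot\theta$, so $(\theta^1)^N$ divides $G$.
\end{proof}

Let $\cP_\ell$ be the space of restrictions to $Q_n$ of polynomials homogeneous of degree $\ell$ in $\theta$ and of degree $k$ in $\eta$. By Lemma \ref{division}, restriction identifies the trace-free $(k,\ell)$-tensors with $\cP_\ell$. We put $\cP_{-1}=0$, so that everything below includes the transverse case $\ell=0$.

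Take coordinates $z=(x,y)=(z^0,z^1,\dots,z^{n-1})$ centered at $p$, with $x=\tilde x$. A prime will denote the last $n-1$ components of a vector or covector, and $|\cdot|$ the Euclidean norm. The Hessian of $x$ at $p$ is positive definite, so after a linear change of $y$,
\begin{equation}\label{Gamma}
\Gamma^0_{ij}(0)=-\delta_{ij},\qquad 1\leq i,j\leq n-1.
\end{equation}
Fix a small geodesically convex ball $U$ about $p$ such that, on $\overline U$, $x$ is strictly convex, $\rho$ is strictly concave and $\partial_x\rho<0$. Along geodesics in $U$ we then have, for some $\kappa>0$,
\begin{equation}\label{convex}
x(\exp_z\vartheta)\geq x(z)+\vartheta^0+\kappa|\vartheta|^2 .
\end{equation}
Write $B_r=\{|z|<r\}$, and fix $R\leq1$ with $\overline{B_{3R}}\subset U$. Fix also $\phi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and let $\phi_r(z)=\phi(z/r)$.

For $f$ compactly supported in $U$, define the half-ray transform
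\[
Jf(z,\theta,\eta)=-\int_{t\geq0}f(\gamma(t),\dot\gamma(t),\eta(t))\,\dd t,\qquad(\theta,\eta)\in Q_n.
\]
Here $\gamma$ is the maximal geodesic of $U$ with initial data $(z,\theta)$, and $\eta(t)$ is the parallel transport of $\eta$. Let $Lf(z,\theta,\eta)$ be the integral of $f$ over all of $\gamma$. For smooth compactly supported $v$, \eqref{transport} and time reversal give
\begin{equation}\label{J}
J\dB v=v,\qquad Jf(z,\theta,\eta)+(-1)^\ell Jf(z,-\theta,\eta)=-Lf(z,\theta,\eta).
\end{equation}

For $0<\ep\leq1$ introduce new coordinates $Z=(X,Y)$ by
\[
z=\delta_\ep Z=(\ep^2X,\ep Y).
\]
\emph{In the rest of this section, the components of $\theta$, $\eta$ and $f$, and the norms of $L^2$ and $H^1$, are taken in the coordinates $Z$.} Thus $f$ is a function of $Z$ with values in $\cP_\ell$. Write $\theta=(\lambda,\omega)$, $\eta=(\eta_0,\eta')$, and let
\[
\Sigma=\{(\theta,\eta)\in Q_n:\ |\lambda|<1,\ |\omega|=|\eta|=1\}.
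\]
We give $\Sigma$ the measure $\chi(\lambda)\,\dd\eta\,\dd\omega\,\dd\lambda$. Here $\dd\eta$ is the measure on the unit sphere of $\theta^\perp$, and $\chi\in C^\infty(\R)$ is even, positive on $(-1,1)$ and zero elsewhere. By homogeneity and Lemma \ref{division}, $\cP_{\ell-1}$ and $\cP_\ell$ embed in $L^2(\Sigma)$.

Let $E_m\subset L^2(\Sigma)$ consist of the polynomials in $(\theta,\eta)$ of degree at most $m$ and parity $(-1)^\ell$ in $\theta$. The integer $m\geq k+\ell$ will be fixed in Lemma \ref{finite}. The space $E_m$ contains $\cP_\ell$, and by parity it is orthogonal to $\cP_{\ell-1}$. Let $\Pi$ be the orthogonal projection onto $V=\cP_{\ell-1}\oplus E_m$, and define
\[
A_\ep f(Z)=\Pi\,Jf(Z,\cdot)\in V .
\]
By \eqref{J}, the $E_m$ component of $A_\ep f$ is $-\frac12\Pi Lf$, and we obtain
\begin{gather}
A_\ep\dB v=v,\label{leftinverse}\\
Lf(Z,\cdot)=0\text{ on }\Sigma\quad\Longrightarrow\quad A_\ep f(Z)\in\cP_{\ell-1}.\label{parity}
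\end{gather}

We shall compare $A_\ep$ with the operator $A_0$ defined in the same way from a model connection on $\R^n$, whose only nonzero Christoffel symbols are the constants \eqref{Gamma}. The geodesics from the origin and the parallel covectors of the model are
\begin{equation}\label{model}
Z(t)=\big(\lambda t+\tfrac12|\omega|^2t^2,\ t\omega\big),\qquad\eta(t)=(\eta_0,\ \eta'-t\eta_0\omega).
\end{equation}

\subsection{The Schwartz kernel}

Let $(e_i)$ be an orthonormal basis of $V$. For $t>0$ and $\theta=(\lambda,\omega)$ with $|\omega|=1$, define $b(t\theta):\cP_\ell\to V$ by
\[
b(t\theta)f=-t^{1-n}\chi(\lambda)\sum_ie_i\int f(\theta,\eta)\overline{e_i(\theta,\eta)}\,\dd\eta .
\]
Extended by zero to the axis $\Theta'=0$, the function $b(\Theta)$ is smooth on $\R^n\setminus0$, homogeneous of degree $1-n$, and supported in $|\Theta^0|\leq|\Theta'|$. The geodesic from $Z$ to $Z+W$ in unit time has initial velocity
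\[
\Theta(\ep,z,W)=\delta_\ep^{-1}\exp_z^{-1}(z+\delta_\ep W),\qquad z=\delta_\ep Z.
\]
Let $\mathcal T(\ep,z,W):\cP_\ell\to\cP_\ell$ be parallel transport along it from $Z+W$ back to $Z$. In the integral defining $A_\ep$, substitute $\Theta=t\theta$, for which $\dd\Theta=t^{n-1}\dd t\,\dd\omega\,\dd\lambda$, and then pass from $\Theta$ to $W$. For $z\in B_{3R}$ and $f$ supported in $B_R$, this gives
\begin{align*}
A_\ep f(Z)&=\int K(\ep,z,W)f(Z+W)\,\dd W,\\
K(\ep,z,W)&=\phi_R(z+\delta_\ep W)\det(\partial_W\Theta)\,b(\Theta)\,\mathcal T .
\end{align*}

For a function $F$ on $\R^n\setminus0$ and $j=1,2$, put
\[
[F]_j=\max_{|\beta|\leq3}\ \sup_W\ |W|^{n-j+|\beta|}\langle W\rangle^3|\partial^\beta F(W)|,\qquad \langle W\rangle=(1+|W|^2)^{1/2}.
\]
The Fourier transform $\widehat F(\xi)=\int e^{\ii\xi\cdot W}F(W)\,\dd W$ satisfies
\begin{equation}\label{FT}
|\widehat F(\xi)|\leq C[F]_j\langle\xi\rangle^{-j}.
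\end{equation}
This is clear for $|\xi|\leq1$. For $|\xi|\geq1$, the part $\phi(|\xi|W)F$ has $L^1$ norm at most $C[F]_j|\xi|^{-j}$. The third derivatives of the remaining part have $L^1$ norm at most $C[F]_j|\xi|^{3-j}$, and we integrate by parts.

\begin{lemma}\label{kernel}
The kernel $K$ extends smoothly to $0\leq\ep\leq1$, $z\in B_{3R}$, $W\neq0$, and $K(0,0,W)$ is the kernel of $A_0$. For every $s>0$ and every multi-index $\alpha$,
\[
\big[e^{-sW^0}\partial_{\ep,z}^\alpha K(\ep,z,\cdot)\big]_1\leq C_{s,\alpha}.
\]
\end{lemma}

\begin{proof}
In the coordinates $z$ we have $\exp_z^{-1}(z+w)=w+\frac12\Gamma(z)(w,w)+O(w^3)$. Parallel transport of vectors from $z+w$ to $z$ and its inverse are $\mathrm{Id}\pm\Gamma(z)(w,\cdot)+O(w^2)$. Here $O(w^j)$ is a sum of monomials of degree $j$ with coefficients smooth in $(z,w)$. Put $w=\delta_\ep W$. Each factor of $w$ brings at least one factor $\ep$. Applying $\delta_\ep^{-1}$ to a vector costs at most $\ep^{-2}$, and conjugating a matrix by $\delta_\ep$ costs at most $\ep^{-1}$. Hence $\Theta-W$ and $\mathcal T$ are polynomials in $(\ep,W)$ with coefficients smooth in $(z,\delta_\ep W)$, and each term of $\Theta-W$ is at least quadratic in $W$. At $\ep=0$ the remainders disappear, and of the Christoffel symbols only the $\Gamma^0_{ij}(z)$ with $i,j\geq1$ survive. By \eqref{Gamma}, at $(\ep,z)=(0,0)$ we get the $\Theta$ and $\mathcal T$ of the model.

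Let $\vartheta=\delta_\ep\Theta$. From $|w-\vartheta|\leq C|\vartheta|^2$ and \eqref{convex} we get
\[
|W|\leq|\Theta|+C|\Theta|^2,\qquad W^0\geq\Theta^0+\kappa|\Theta'|^2,
\]
and these inequalities persist at $\ep=0$. The first gives $|\Theta|\geq C^{-1}\min(|W|,1)$. So $K$ is smooth for $W\neq0$. By the chain rule, $\partial^\alpha_{\ep,z}\partial^\beta_WK$ is $O(|W|^{1-n-|\beta|})$ for $|W|\leq1$ and is polynomially bounded for $|W|\geq1$, uniformly in $(\ep,z)$. On the support of $K$ we have $|\Theta^0|\leq|\Theta'|$, so the two inequalities give $W^0\geq C^{-1}|W|-C$. Thus $e^{-sW^0}$ decays exponentially there.
\end{proof}

\subsection{Ellipticity}

For $\xi\in\R^n$ put $\zeta=\ii\xi-(1,0,\dots,0)$. The operator $e^XA_0e^{-X}$ is the Fourier multiplier $a(D)$ whose symbol $a(\xi):\cP_\ell\to V$ is
\[
a(\xi)f=\int e^{\zeta\cdot W}K(0,0,W)f\,\dd W=-\Pi\int_0^\infty e^{\zeta\cdot Z(t)}f(\dot Z(t),\eta(t))\,\dd t,
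\]
with $Z(t)$ and $\eta(t)$ as in \eqref{model}. By Lemma \ref{kernel} and \eqref{FT}, $\langle\xi\rangle a(\xi)$ is bounded. The derivative of $e^{\zeta\cdot Z(t)}v(\dot Z(t),\eta(t))$ in $t$ is $e^{\zeta\cdot Z(t)}(\dd_\zeta v)(\dot Z(t),\eta(t))$, where
\[
\dd_\zeta=\zeta\cdot\theta+|\omega|^2\partial_\lambda-\eta_0\,\omega\cdot\partial_{\eta'} .
\]
This operator commutes with multiplication by $\eta_0$ and by $\eta\cdot\theta$. In particular it maps $\cP_{\ell-1}$ to $\cP_\ell$, and
\begin{equation}\label{symbolinverse}
a(\xi)\,\dd_\zeta v=v,\qquad v\in\cP_{\ell-1}.
\end{equation}
We bound $a(\xi)$ from below, first at fiber infinity and then at finite points.

\begin{lemma}\label{infinite}
There is $C$, independent of $m$, such that $|f|\leq C|\xi|\,|a(\xi)f|$ for all $f\in\cP_\ell$ and $|\xi|\geq C$.
\end{lemma}

\begin{proof}
Since $|a(\xi)f|$ is nondecreasing in $m$, we may take $m=k+\ell$. If the claim fails, there are $|\xi_j|\to\infty$ with $\xi_j/|\xi_j|\to\nu$, and unit vectors $f_j\to f$, such that $|\xi_j|a(\xi_j)f_j\to0$. As $|\xi|a(\xi)$ is bounded,
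\begin{equation}\label{limit}
|\xi_j|\,a(\xi_j)h_j\to0\quad\text{for every sequence }h_j\to f.
\end{equation}

Let $q(W)=(b(W)f,f)_{L^2(\Sigma)}$. Since $f\in V$,
\[
q(t\theta)=-t^{1-n}\chi(\lambda)\int|f(\theta,\eta)|^2\,\dd\eta ,
\]
so $q$ is even and nonpositive. In the model, $\Theta=(W^0-\frac12|W'|^2,W')$ and $\mathcal T$ is a polynomial in $W$ equal to $\mathrm{Id}$ at $0$. Hence $[(e^{-W^0}K(0,0,\cdot)f,f)-\phi q]_2$ is finite. The Fourier transform of $(1-\phi)q$ decays rapidly at infinity, by integration by parts. So \eqref{FT} gives $(a(\xi)f,f)=\widehat q(\xi)+O(|\xi|^{-2})$. In polar coordinates, as $q$ is even,
\[
\widehat q(\xi)=\frac12\int_{\mathbb S^{n-1}}\int_\R e^{\ii t\xi\cdot W}q(W)\,\dd t\,\dd S(W)=\frac{\pi}{|\xi|}\int_{\mathbb S^{n-1}\cap\xi^\perp}q .
\]
Now \eqref{limit} with $h_j=f$ shows that $q=0$ on $\nu^\perp$. Since $n\geq3$, the cone $|\lambda|<|\omega|$ meets $\nu^\perp$. Therefore $f(\theta,\eta)=0$ for all $\theta$ in a nonempty open subset of $\nu^\perp$ and all $\eta\perp\theta$.

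Rotate $\theta$ and $\eta$ for a moment so that $\nu\cdot\theta=\theta^0$, and represent $f$ by a polynomial. Apply Lemma \ref{division}, with $d=n-1$, to the coefficient of each power of $\eta_0$ in $f|_{\theta^0=0}$. This gives $f|_{\theta^0=0}=(\eta'\cdot\theta')h$, so $\theta^0$ divides $f-(\eta\cdot\theta)h$. Thus $f=\ii(\nu\cdot\theta)v$ in $\cP_\ell$ for some $v\in\cP_{\ell-1}$. Finally, $h_j=|\xi_j|^{-1}\dd_{\zeta_j}v$ tends to $f$, so \eqref{symbolinverse} and \eqref{limit} give $v=0$. This contradicts $|f|=1$.
\end{proof}

\begin{lemma}\label{finite}
If $m$ is large enough, then $|f|\leq C\langle\xi\rangle|a(\xi)f|$ for all $f\in\cP_\ell$ and $\xi\in\R^n$.
\end{lemma}

\begin{proof}
The open sets $\{(\xi,f):a(\xi)f\neq0\}$ increase with $m$. By Lemma \ref{infinite} and compactness, it is enough to show that $f=0$ whenever $a(\xi)f=0$ for some $\xi$ and all $m$. For a polynomial $F$ put
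\[
L_\zeta F(\theta,\eta)=\int_\R e^{\zeta\cdot Z(t)}F(\dot Z(t),\eta(t))\,\dd t .
\]
As in \eqref{J}, the $E_m$ component of $a(\xi)f$ is $-\frac12\Pi L_\zeta f$. So $L_\zeta f$, which has parity $(-1)^\ell$, is orthogonal to all polynomials, and vanishes on $\Sigma$. Hence $L_\zeta F=0$ on $\Sigma$ for every polynomial
\[
F=f+\dd_\zeta v+(\eta\cdot\theta)h
\]
whose three terms have degree $\ell$ in $\theta$ and $k$ in $\eta$. We claim that one of these polynomials is zero. Then $f=-\dd_\zeta v$ in $\cP_\ell$, and \eqref{symbolinverse} gives $v=0$, so $f=0$.

If none is zero, choose one divisible by the highest possible power $\eta_0^j$. The operator $\dd_\zeta-\zeta_0\lambda$ does not raise the degree in $\lambda$, and $\zeta_0\neq0$. So by subtracting terms $\dd_\zeta(\eta_0^jv)$ we can remove the positive powers of $\lambda$ one at a time, from the highest down. We may thus assume that
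\[
F=\eta_0^j\big(F_0(\omega,\eta')+\eta_0F_1(\omega,\eta)\big).
\]
Take $\lambda=0$, $|\omega|=1$ and $\eta'\cdot\omega=0$. By homogeneity in $\eta$, we have $L_\zeta F=0$ for every $\eta_0$. Divide by $\eta_0^j$ and let $\eta_0\to0$. By \eqref{model},
\[
F_0(\omega,\eta')\int_\R e^{\zeta_0t^2/2+t\zeta'\cdot\omega}\,\dd t=0 .
\]
The integral equals $(-2\pi/\zeta_0)^{1/2}e^{-(\zeta'\cdot\omega)^2/(2\zeta_0)}\neq0$. So $F_0$ vanishes on $Q_{n-1}$, and $F_0=(\eta'\cdot\omega)h$ by Lemma \ref{division}. But then
\[
F-\eta_0^j(\eta\cdot\theta)h=\eta_0^{j+1}(F_1-\lambda h),
\]
contrary to the choice of $j$.
\end{proof}

Fix such an $m$. We pass from $A_0$ to $A_\ep$ by freezing the coefficients at $p$.

\begin{lemma}\label{estimate}
There is $r\in(0,R]$ such that, for all small $\ep>0$ and all $f\in L^2$ supported in $\{|z|<r\}$,
\begin{align}
\|e^{sX}\phi_rA_\ep f\|_{H^1}&\leq C_s\|e^{sX}f\|_{L^2}\qquad(s>0),\label{upper}\\
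\|e^Xf\|_{L^2}&\leq C\|e^X\phi_rA_\ep f\|_{H^1}.\label{lower}
\end{align}
Here $\phi_r=\phi(\delta_\ep Z/r)$, and the constants do not depend on $\ep$.
\end{lemma}

\begin{proof}
Let $\ep\leq r\leq R$. Suppose that $G(w,W)$ is supported in $|w|\leq3$ and that $[\partial_w^\alpha G(w,\cdot)]_1\leq\Lambda$ for $|\alpha|\leq n+2$. Then
\begin{equation}\label{bounded}
\Big\|\int G(\delta_\ep Z/r,W)\,u(Z+W)\,\dd W\Big\|_{H^1}\leq C\Lambda\|u\|_{L^2},
\end{equation}
with $C$ independent of $\ep$ and $r$. Indeed, Fourier inversion in $w$ gives $G(w,W)=\int e^{\ii\mu\cdot w}G_\mu(W)\,\dd\mu$ with $[G_\mu]_1\leq C\Lambda\langle\mu\rangle^{-n-2}$. By \eqref{FT} and Plancherel's theorem, the operator with kernel $G_\mu$ maps $L^2$ to $H^1$ with norm at most $C[G_\mu]_1$. Multiplication by $e^{\ii\mu\cdot\delta_\ep Z/r}$ has norm at most $C\langle\mu\rangle$ on $H^1$. Integration in $\mu$ proves \eqref{bounded}.

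By Lemma \ref{kernel}, the choice $G=\phi(w)e^{-sW^0}K(\ep,rw,W)$ gives \eqref{upper}. For the choice
\[
G=\phi(w)e^{-W^0}\big(K(\ep,rw,W)-K(0,0,W)\big)
\]
we can take $\Lambda=Cr$, by the same lemma and the mean value theorem. With $u=e^Xf$, this gives
\[
\|e^X\phi_rA_\ep f-\phi_ra(D)u\|_{H^1}\leq Cr\|u\|_{L^2}.
\]
Because of the supports, only $|W|\geq r/\ep$ contributes to $(1-\phi_r)a(D)u$. On that region $e^{-W^0}K(0,0,W)$ and its gradient have $L^1$ norm at most $C\ep/r$. So $\|(1-\phi_r)a(D)u\|_{H^1}\leq C(\ep/r)\|u\|_{L^2}$ by Young's inequality. Now Lemma \ref{finite} yields
\[
\|u\|_{L^2}\leq C\|a(D)u\|_{H^1}\leq C\|e^X\phi_rA_\ep f\|_{H^1}+C(r+\ep/r)\|u\|_{L^2}.
\]
The last term is absorbed if we take first $r$ and then $\ep$ small.
\end{proof}

\section{Transverse and mixed ray transforms of $k+\ell$ tensors}\label{proofs}

\subsection{The gauge and the proof of the local results}

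Let $c$ be so small that $\overline{O_p}\subset B_r$, with $r$ from Lemma \ref{estimate}. Let $f$ be a smooth trace-free $(k,\ell)$-tensor field. We restrict it to $O_p$ and extend it by zero to $U$.

\begin{lemma}\label{approx}
Suppose that $L_{k,\ell}f=0$ on $O_p$-local geodesics. There are trace-free $(k,\ell-1)$-tensor fields $v_\ep\in H^1(U)$, supported in $\overline{O_p}$, such that $\dB v_\ep\to f$ as $\ep\to0$ in $L^2(U\cap\{x>-c'\})$, for every $c'<c$. Here $L^2$ refers to the metric $g$.
\end{lemma}

\begin{proof}
Let $\tau=(x+c)/\ep^2=X+c/\ep^2$. Fix a smooth function $\psi(\tau)$ equal to $0$ for $\tau\leq1/\kappa$ and to $1$ for $\tau\geq1+1/\kappa$, and put
\[
v_\ep=\psi\,\phi_rA_\ep f .
\]
Consider a geodesic of $U$ that starts at a point $z$ where $\tau\geq1/\kappa$, with initial data in $\Sigma$. By \eqref{convex}, $\tau\geq1/\kappa-|t|+\kappa t^2>0$ along it. Since $\rho$ is concave, it meets $M$ in at most one segment, and this segment is $O_p$-local. Thus $Lf(z,\cdot)=0$ on $\Sigma$, and $v_\ep$ takes values in $\cP_{\ell-1}$ by \eqref{parity}. If moreover $z\notin M$, the half $t\geq0$ of the geodesic contains either all of the segment or none of it, so $Jf(z,\cdot)=0$ on $\Sigma$. Hence $v_\ep$ is supported in $\overline{O_p}$.

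By \eqref{upper}, $v_\ep\in H^1$, and \eqref{leftinverse} extends to $v_\ep$ by density. Therefore
\[
\phi_rA_\ep(f-\dB v_\ep)=(1-\psi)\phi_rA_\ep f .
\]
Let $0<s<1/2$. The function $(1-\psi)e^{(1-s)\tau}$ and its gradient in $Z$ are bounded uniformly in $\ep$. In Lemma \ref{estimate} we may replace $X$ by $\tau$, since they differ by a constant. So, in the coordinates $Z$,
\begin{align*}
\|e^\tau(f-\dB v_\ep)\|_{L^2}&\leq C\|e^\tau(1-\psi)\phi_rA_\ep f\|_{H^1}\\
&\leq C\|e^{s\tau}\phi_rA_\ep f\|_{H^1}\leq C_s\|e^{s\tau}f\|_{L^2}.
\end{align*}
We have $s\tau\leq sc/\ep^2$ on the support of $f$, while $\tau>2sc/\ep^2$ where $x>-c+2sc$. Returning to the coordinates $z$ costs only a fixed power $\ep^{-N}$. Hence $f-\dB v_\ep$ is $O(\ep^{-N}e^{-sc/\ep^2})$ in $L^2(\{x>-c+2sc\})$. As $s$ is arbitrarily small and $v_\ep$ does not depend on it, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{localT} and \ref{localL}]
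We now use the coordinates $z$. Let $\mathcal C$ be the set of $(\theta,\eta)\in Q_n$ with $|\theta|=|\eta|=1$ and $\theta$ in a small open cap about $\partial_x$, chosen so that $\dd x(\theta)>0>\dd\rho(\theta)$ on $\overline U\times\overline{\mathcal C}$. Along a geodesic starting in $O_p\times\overline{\mathcal C}$, these two inequalities persist for $t\geq0$ by convexity. So the geodesic stays in $O_p$ until it crosses $\partial M$ transversally, and it does not return. Consequently $Jf$ is smooth on $O_p\times\overline{\mathcal C}$ and vanishes over $\partial M$. Define $v(z)$ to be the orthogonal projection of $Jf(z,\cdot)$ onto $\cP_{\ell-1}\subset L^2(\mathcal C)$. Then $v$ is smooth on $O_p$, vanishes on $O_p\cap\partial M$, and depends linearly on $f$. By linearity, it remains to show that $f=\dB v$ when the local data vanish.

Let $c'<c$. Since $x$ increases along the half geodesics just considered,
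\[
\|Jh\|_{L^2((O_p\cap\{x>-c'\})\times\mathcal C)}\leq C\|h\|_{L^2(U\cap\{x>-c'\})}
\]
for every tensor field $h$. This follows from the Cauchy--Schwarz inequality in $t$ and the invariance of Liouville measure under the geodesic flow. Take $h=f-\dB v_\ep$, with $v_\ep$ from Lemma \ref{approx}. By \eqref{J} and density, $Jh=Jf-v_\ep$. So $Jf$ is an $L^2$ limit of functions with values in $\cP_{\ell-1}$. Being continuous, it equals $v$ on $O_p\times\mathcal C$. By homogeneity, $Jf=v$ for $(\theta,\eta)$ in an open subset of $Q_n$. The derivative of $Jf$ along a geodesic is $f$, so \eqref{transport} gives $f=\dB v$ on that open set. By Lemma \ref{division}, $f=\dB v$ in $O_p$. For $\ell=0$ we have $v=0$, and this says that $f=0$.
\end{proof}

\subsection{The proof of the global results}

We first restate the local result for the transport equation. Like the proof above, the statement involves only a neighborhood of $p$.

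\begin{lemma}\label{polynomial}
Let $p\in\partial M$ be a point of strict convexity, and let $f$ be a smooth trace-free $(k,\ell)$-tensor field. Let $u(z,\theta,\eta)$ be defined for $z\in M$ near $p$, $\theta\neq0$ and $\eta\cdot\theta=0$. Suppose that $u$ vanishes over $\partial M$, and that $\frac{\dd}{\dd t}u(\gamma,\dot\gamma,\eta)=f(\gamma,\dot\gamma,\eta)$ on every geodesic segment, endpoints included. Then, near $p$, $u$ is a smooth trace-free $(k,\ell-1)$-tensor field.
\end{lemma}

\begin{proof}
The local data of $f$ vanish, so $f=\dB v$ in $O_p$ with $v=0$ on $\partial M$. Follow any geodesic through a point of $O_p$ in a time direction in which $x$ does not decrease. It reaches $\partial M$ within $O_p$, and $u-v$ is constant along it. Hence $u=v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{globalT} and \ref{globalL}]
Let $\Phi$ be the strictly convex function, and let $f$ be trace-free with $L_{k,\ell}f=0$. Along unit speed geodesics $(\Phi\circ\gamma)''$ has a positive lower bound, so each geodesic leaves $M$ at a finite time $t_+\geq0$. Put
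\[
u(z,\theta,\eta)=-\int_0^{t_+}f(\gamma(t),\dot\gamma(t),\eta(t))\,\dd t .
\]
The derivative of $u$ along geodesics is $f$, and $u$ vanishes over $\partial M$ because $L_{k,\ell}f=0$. By Lemma \ref{polynomial}, $u$ is a smooth tensor field near $\partial M$. It is smooth over the interior, since geodesics from the interior meet a strictly convex boundary transversally.

Let $v(z)$ be the orthogonal projection of $u(z,\cdot)$ onto the trace-free $(k,\ell-1)$-tensors, in $L^2$ of the pairs with $|\theta|_g=|\eta|_g=1$ and $\eta\cdot\theta=0$. Then $v$ is smooth on $M$ and vanishes on $\partial M$. Let $S$ be the closure of the open set $\{z:u(z,\cdot)\neq v(z,\cdot)\}$. It is a compact subset of the interior and has no isolated points.

Suppose that $S\neq\emptyset$, and let $p'$ maximize $\Phi$ on $S$. If $\dd\Phi(p')=0$, then $p'$ would be a strict local minimum of $\Phi$, hence isolated in $S$. So $\dd\Phi(p')\neq0$, and near $p'$ the domain $M'=\{\Phi\leq\Phi(p')\}$ has a smooth strictly convex boundary. There $u-v$ vanishes outside $M'$, and by continuity on $\partial M'$. Lemma \ref{polynomial}, applied to $M'$, $u-v$ and $f-\dB v$, shows that $u-v$ is a $(k,\ell-1)$-tensor field near $p'$. Its projection onto such tensors is zero, so $u=v$ near $p'$. This contradicts $p'\in S$.

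Hence $u=v$ everywhere, and $f=\dB v$ by \eqref{transport}. For $\ell=0$ this means that $f=0$.
\end{proof}

\end{document}
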